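# THE CURIE POINT AND PAIR CORRELATIONS OF QUENCHED ISING ALLOYS TO ALL ORDERS BEYOND THE TWO-SITE CLUSTER APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quenched ferromagnetic Ising alloy on the hypercubic lattice of coordination number $z$ is studied at arbitrary fixed concentrations. Its Curie temperature is proved to have an asymptotic expansion in $1/z$ to all orders. Above the Curie point, and up to a distance $z^{-N}$ from it for any $N$, the inverse pair correlation function is obtained to all orders, uniformly in the wave vector. The leading error of the two-site cluster approximation is found explicitly.

## 1. Introduction

Ising alloys are the simplest models of magnets and ferroelectrics with frozen admixtures. In more than one dimension their correlation functions (CFs) are usually calculated approximately. Levitskii, Sorokov and Sokolovskii [1], extending work of Vaks and Zein [2], obtained them in the two-site cluster approximation (TCA). Their pair CF solves an Ornstein–Zernike equation, and its divergence defines a Curie temperature. The approximation comes without an error estimate.

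The natural small parameter is $1/z$. For the pure model, Fisher and Gaunt [3] derived a formal expansion of the Curie temperature. Butera and Pernici [4] carried it to twelfth order, noting that its asymptotic character had been established only for the spherical model. Such expansions are proved for self-avoiding walks and percolation [5]. Rigorous work on the pure Ising model uses reflection positivity [6] or, recently, random walk methods [7].

Quenched disorder destroys reflection positivity. It also creates arbitrarily large ordered regions above the Curie point [8]. For disordered ferromagnets one has numerical series analyses [9] and rigorous comparisons with self-avoiding walks [10] and percolation [11]. These comparison models have different critical points, so they can fix only the first terms. We know of no earlier result to all orders.

In this paper we prove such a result. Section 3 controls the rare ordered regions. Section 4 finds the pair CF in the paraphase. Section 5 proves that long-range order sets in where this CF predicts. Explicit corrections to TCA are given in Section 6, and an auxiliary estimate is proved in the Appendix.

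## 2. Formulation of the problem

Each site $x\in\mathbb Z^d$, $z=2d$, carries a spin $\sigma_x=\pm1$ and a sort $\alpha_x\in\{1,\dots,\Omega\}$. The sorts are independent, with concentrations $c_\alpha>0$. We write $X_{x\alpha}$ for the indicator of $\alpha_x=\alpha$ and $\mathbb E$ for the average over sorts. The Gibbs weight is

$$\exp\sum_{(xy)}J_{xy}\sigma_x\sigma_y,\qquad J_{xy}=\frac\beta zK_{\alpha_x\alpha_y},\tag{2.1}$$

where $(xy)$ runs over nearest neighbour pairs.

The matrix $K$ is symmetric, nonnegative and nondecreasing in each index. This covers site dilution at every concentration, and binary alloys with $K_{11}\le K_{12}\le K_{22}$. We fix the unit of temperature so that $\mathcal K=(\sqrt{c_\alpha}K_{\alpha\gamma}\sqrt{c_\gamma})$ has largest eigenvalue 1. This eigenvalue is simple, because every interacting sort is coupled to sort $\Omega$.

Let $G_\Lambda(x,y)=\langle\sigma_x\sigma_y\rangle_\Lambda$, with free boundary conditions. For infinite $\Lambda$ we take the monotone limit. The normalized pair CF is the matrix

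$$g_{\alpha\gamma}(q)=(c_\alpha c_\gamma)^{-1/2}\sum_xe^{iq\cdot x}\,\mathbb E\big[X_{0\alpha}X_{x\gamma}G_{\mathbb Z^d}(0,x)\big].\tag{2.2}$$

Put $\pi(q)=2\sum_i\cos q_i$ and $T_{\alpha\gamma}=\sqrt{c_\alpha c_\gamma}\tanh(\beta K_{\alpha\gamma}/z)$. In the paraphase, the formula of [1] becomes

$$g_{\rm TCA}(q)^{-1}=(1-T^2)^{-1}\big[1+(z-1)T^2-\pi(q)T\big].\tag{2.3}$$

Let $\beta_c$ be the threshold of spontaneous magnetization and $\beta_\chi$ the threshold at which $g(0)$ diverges. The GHS inequality gives $\beta_\chi\le\beta_c$.

Write the formal high-temperature series of $g(q)^{-1}$ as $\sum_n\beta^nS_n(q)$. Each coefficient is a finite sum over graphs. Let $S^{(M)}(q)$ be the truncation at order $M$, and let $\beta_M$ be the zero in $[0,2]$ of the least eigenvalue of $S^{(M)}(0)$. We show below that this zero is unique for large $d$.

**Theorem.** *Fix $K$, the concentrations, and integers $M,N\ge1$. There is a constant $C$ such that, for all sufficiently large $d$:*

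*(a) $\beta_c$ and $\beta_\chi$ lie within $Cz^{-(M+1)/2}$ of $\beta_M$. In particular, they have a common asymptotic expansion in integer powers of $1/z$, to all orders.*

*(b) For all $0\le\beta\le\beta_c-z^{-N}$ and all $q$,*
$$\|g(q)^{-1}-S^{(M)}(q)\|\le Cz^{-(M+1)/2}.$$

*(c) In the same range $g(q)^{-1}=g_{\rm TCA}(q)^{-1}+z^2T^4+O(z^{-3})$. At $\beta_c$,*
$$(z-1)\lambda_{\max}(T)=1+z^{-2}+O(z^{-3}).$$

From now on $d$ is large and $\beta\le2$, so that $J_{xy}\le\kappa/z$ with $\kappa=2\max K$. Constants $C$ may depend on $K$, the concentrations and fixed integers. They never depend on $d$, the region or the sort configuration. The operator $D$ averages over the $z$ neighbours of a site.

## 3. Fluctuations of the local susceptibility

We use the Griffiths, GHS, Lebowitz and Harris inequalities, and the Fortuin–Kasteleyn (FK) representation [12]. First let $\Lambda$ be finite. Put $G=G_\Lambda$ and $\chi(x)=\chi_\Lambda(x)=\sum_yG(x,y)$, with the convention that $G_S(x,y)=0$ unless $x,y\in S$.

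The Simon–Lieb inequality [13,14] states that for $y\in S\subset\Lambda$,

$$G(y,x)\le G_S(y,x)+\sum_{u\in S,\,w\notin S}G_S(y,u)J_{uw}G(w,x).\tag{3.1}$$

Let $P_x(\mathcal C)$ be the probability that $\mathcal C$ is the cluster of $x$ in the sum of two independent sourceless random currents. The switching lemma [14], with conditioning on this cluster, gives

$$G(j,y)-G(j,x)G(x,y)=\sum_{\mathcal C}P_x(\mathcal C)\,G_{\Lambda\setminus\mathcal C}(j,y).\tag{3.2}$$

It also shows that an even number of points $Y$ lie in one cluster with probability at most $\langle\sigma_Y\rangle^2$.

We have $P_x(\mathcal C)=w(\mathcal C)(Z_{\Lambda\setminus\mathcal C}/Z_\Lambda)^2$, where $w(\mathcal C)$ depends only on the couplings inside $\mathcal C$. By Griffiths' inequality, $Z_\Lambda/Z_{\Lambda\setminus\mathcal C}$ increases with every coupling. Hence **$P_x(\mathcal C)$ is nonincreasing in the sorts outside $\mathcal C$**.

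Removing the sites of a set $U$ one at a time, we obtain from (3.2)

$$0\le G(x,y)-G_{\Lambda\setminus U}(x,y)\le\sum_{w\in U}G(x,w)G(w,y).\tag{3.3}$$

For a tree with $k$ edges one has Sidorenko's inequality [15],

$$\sum_{(x_v)}\prod_{uv}G(x_u,x_v)\le\sum_x\chi(x)^k.\tag{3.4}$$

Indeed, the left side is the integral of $\prod_v\chi(x_v)^{\deg v-1}$ for the tree-indexed Markov chain with kernel $G(x,y)/\chi(x)$ and stationary measure $\chi$. Hölder's inequality gives (3.4).

Next let $\phi$ be the free FK measure and $C_x$ its cluster at $x$. We need two tree-graph bounds (compare [16]). Conditioning on $C_{x_3}$ and using (3.3) gives

$$\phi(x_1,x_2\in C_{x_3})=\phi\big[(G-G_{\Lambda\setminus C_{x_3}})(x_1,x_2)\big]\le\sum_w\prod_{i=1}^3G(x_i,w).$$

Similarly, with a sum over the three pairings of four points,

$$\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle=\phi(\text{all connected})+\sum_{\rm pairings}\phi\big[1_{x_4\in C_{x_3}}G_{\Lambda\setminus C_{x_3}}(x_1,x_2)\big].$$

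The Lebowitz inequality and (3.3) therefore bound $\phi(\text{all connected})$ by three trees with five edges each. By (3.4),

$$\sum_x\phi|C_x|^2\le\sum_x\chi(x)^3,\qquad\sum_x\phi|C_x|^3\le3\sum_x\chi(x)^5.\tag{3.5}$$

For the current cluster we need trees without internal vertices. For $1\le k\le4$ we claim

$$\sum_{\mathcal C}P_x(\mathcal C)|\mathcal C|^k\le H_k(x):=9\sum_{\text{trees on }\{0,\dots,k\}}\ \sum_{x_0=x,\,x_1,\dots,x_k}\ \prod_{uv}G(x_u,x_v).\tag{3.6}$$

By repeating points we may consider five of them. Choose a spanning tree maximizing the product of the $G$'s, with edge weights $u_1\le u_2\le u_3\le u_4$. If the tree path between two points contains an edge of index at most $j$, their correlation is at most $u_j$.

Omit one point so that edge 1 splits the remaining set $Y$ into odd parts. Every pairing of $Y$ crosses that edge, so the Lebowitz inequality gives $\langle\sigma_Y\rangle\le3u_1u_4$.

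Let $Y'$ omit instead an endpoint of edge 4. All its pairs have correlation at most $u_3$, and at most one pair has correlation above $u_2$. Thus $\langle\sigma_{Y'}\rangle\le3u_2u_3$. The five points are connected with probability at most $\langle\sigma_Y\rangle\langle\sigma_{Y'}\rangle$, which proves (3.6).

Now let $\Lambda$ be a slab $\{1,\dots,\ell\}\times\mathbb Z^{d-1}$, or all of $\mathbb Z^d$. In the latter case put $\ell=1$ in the estimates. Set $\bar\chi=\sup_x\mathbb E\chi(x)$. We call $\Lambda$ *$a$-tame* at $\beta$ if $\ell\le z^a$ and $\bar\chi\le z^a$. The exponent $A=A(a)$ below depends only on $a$, and may be enlarged finitely many times.

**Lemma 1.** *The function $\bar\chi^{-3}$ is continuous in $\beta$. In an $a$-tame region, for every $x$ and every fixed $n$,*

$$\mathbb E\chi(x)^5\le z^A,\qquad\sum_{y,x',y'}\big|{\rm Cov}\big(G(x,y),G(x',y')\big)\big|\le z^A,\qquad\mathbb P\big(\chi(x)>z^{a+1}\big)\le Cz^{-n}.\tag{3.7}$$

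*Proof.* We work in a finite subset of the region and then take monotone limits. Multiply the couplings at $x$ by $s\in[0,1]$, differentiate $G(x,y)$ in $s$, and use (3.2). Integration gives

$$G_\Lambda(x,y)=\delta_{xy}+\sum_{\mathcal C\ni x}p_\Lambda(x,\mathcal C)\sum_{j\notin\mathcal C}J_{xj}G_{\Lambda\setminus\mathcal C}(j,y),\tag{3.8}$$

where $p_\Lambda(x,\cdot)$ is the average of $P_x$ over $s$.

Iteration writes $G(x,y)$ as a sum over chains $\omega=(x_0,\mathcal C_0,x_1,\dots,\mathcal C_{n-1},x_n)$ from $x$ to $y$. The weight of a chain is

$$W(\omega)=\prod_{i<n}p_{\Lambda_i}(x_i,\mathcal C_i)J_{x_ix_{i+1}},\qquad\Lambda_i=\Lambda\setminus(\mathcal C_0\cup\dots\cup\mathcal C_{i-1}).$$

It is nonincreasing in the sorts outside $U=\mathcal C_0\cup\dots\cup\mathcal C_{n-1}\cup\{x_n\}$. Let $F\ge0$ be a nondecreasing function of the sorts in $\Lambda_n$. Harris' inequality, applied given the sorts in $U$, yields

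$$\mathbb E[WF]\le(\min_\alpha c_\alpha)^{-1}\,\mathbb EW\;\mathbb EF.\tag{3.9}$$

Write $\mu_k=\sup_x\mathbb E\chi(x)^k$. Expand $|U|^k\le(1+\sum_i|\mathcal C_i|)^k$. Each term marks at most $k$ steps of the chain. Sum backwards from the end of the chain, using (3.9) after each stretch and each marked step. An unmarked stretch sums to a susceptibility and costs at most $C\mu_1$. By (3.6), a marked step costs at most $C\sup_x\mathbb EH_k(x)$. Hence, for chains starting at a fixed site,

$$\sum_\omega\mathbb E\big[W|U|^k\big]\le C\mu_1^{k+1}\big(\sup_x\mathbb EH_k(x)\big)^k,\qquad k\le4.\tag{3.10}$$

Inequality (3.1) gives, for any site $v$,

$$\chi(v)\le\chi_{\Lambda\setminus U}(v)+\sum_{w\in U}\Big(1+\sum_{w'\notin U}J_{ww'}\chi_{\Lambda\setminus U}(w')\Big).\tag{3.11}$$

By the Lebowitz inequality, $\partial_\beta\chi(x)\le C\sum_yG(x,y)(D\chi)(y)$. Expand $G(x,y)$ in chains and use (3.9)–(3.11) with $H_1=9\chi$. This gives $\partial_\beta\mathbb E\chi(x)\le C\mu_1^4$ in every finite set. So $\mu_1^{-3}$ is Lipschitz uniformly in that set, and its limit is continuous.

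For the moments, write $\chi(x)^{k+1}=\sum_\omega W\chi(x)^k$. Apply (3.11), Jensen's inequality and (3.9) to get

$$\mathbb E\chi(x)^{k+1}\le C\mu_k\sum_\omega\mathbb E\big[W|U|^k\big].$$

In the infinite region, translation invariance and (3.4) give $\mathbb EH_k\le C\ell\mu_k$. Thus $\mu_{k+1}\le C\mu_1^{k+1}\ell^k\mu_k^{k+1}$ for $k\le4$, which proves the first bound in (3.7).

Let $\alpha^t$ be obtained by resampling each sort independently with probability $t$. Differentiation in $t$ gives

$$|{\rm Cov}(f,f')|\le\int_0^1\sum_w\mathbb E\big[{\rm osc}_wf(\alpha)\,{\rm osc}_wf'(\alpha^t)\big]\,dt,$$

where ${\rm osc}_w$ is the oscillation in the sort at $w$. By (3.3), ${\rm osc}_wG(x,y)\le G(x,w)G(w,y)$, evaluated at $\alpha_w=\Omega$. Translation invariance and the Schwarz inequality then bound the covariance sum by $C\ell\mu_4$.

Finally, (3.8) gives $\chi\le1+\kappa D\chi$, so $\chi\le C(1+D^r\chi)$ for fixed $r$. For even $r$, the entries of $D^r$ are at most $Cz^{-r/2}$. Hence $D^r\chi(x)$ has mean at most $z^a$ and variance at most $Cz^{A-r/2}$. Chebyshev's inequality with large $r$ gives the last bound. ∎

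## 4. Paramagnetic case

We start from an approximate Ornstein–Zernike equation that holds for every sort configuration. It is proved in the Appendix.

**Lemma 2.** *As a formal series, $G^{-1}=1-\sum_{n\ge1}\beta^nB_n$, with $\beta B_1=J$. The kernel $B_n(x,y)$ is symmetric, has range $n$, and depends only on the region and the sorts within distance $n$ of $x$. For $n\ge2$, $\sum_y|B_n(x,y)|\le Cz^{-n/2}$. Put $L=1-\sum_{n\le M}\beta^nB_n$. Then, for finite $\Lambda$ and $|f|\le1$,*

$$\sum_x|(LGf-f)(x)|\le Cz^{-M/8}\sum_x\chi(x)^3.\tag{4.1}$$

Call a field $f(x;\alpha)$ *covariant* if it commutes with the translations preserving $\Lambda$, up to a plane-wave factor. Let $[\![\cdot]\!]$ denote the average over sorts and over the $\ell$ layers. Apply (4.1) in growing boxes and divide by the volume. In an $a$-tame region, Lemma 1 gives

$$[\![\,|LGf-f|\,]\!]\le Cz^{A-M/8}\|f\|_\infty\tag{4.2}$$

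for bounded covariant $f$.

Now take $\Lambda=\mathbb Z^d$. Identify $f\in L^2(\mathbb P)$ with the field $e^{iq\cdot x}f(\tau_x\alpha)$, where $\tau_x$ is the shift. Then $B_n$, $L$ and $G$ act as symmetric operators on bounded functions.

Let $\Pi$ be conditional expectation given $\alpha_0$. In the basis $X_{0\alpha}/\sqrt{c_\alpha}$ we have $\Pi G\Pi=g(q)$. For $v$ in the range of $\Pi$, define $\psi_0=v$ and

$$\psi_n=(1-\Pi)\sum_{k=1}^nB_k\psi_{n-k},\qquad S_nv=-\Pi\sum_{k=1}^nB_k\psi_{n-k}.\tag{4.3}$$

With $S_0=1$, we have formally $G^{-1}\sum\beta^n\psi_n=\sum\beta^nS_nv$. Applying $\Pi G$ shows that these $S_n$ are the coefficients defined in Section 2. Each $\psi_n$ is bounded and depends on the sorts within distance $n$.

To estimate these terms, write

$$B_1f=\sum_\gamma X_{0\gamma}D_q(K_{\gamma\alpha_0}f),\qquad D_qF=z^{-1}\sum_{|e|=1}e^{iq\cdot e}F\circ\tau_e .$$

Suppose $F$ has mean zero and depends on the sorts within distance $n$. Expand it in an orthonormal basis of products of one-site functions. Each translation orbit of nonconstant basis elements spans a copy of $\ell^2(\mathbb Z^d)$. On this copy $D_q$ averages over neighbours, with phases, and $F$ is supported in the $\ell^1$ ball of radius $n$.

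A site in the ball of radius $n+1$ has at most $n+1$ neighbours closer to the origin. The Schur test, applied separately to inward and outward steps, gives

$$\|D_qF\|_2\le2\sqrt{(n+1)/z}\;\|F\|_2 .$$

If $\Pi f=0$, each $K_{\gamma\alpha_0}f$ has mean zero. For $f=v$, the means contribute only to the range of $\Pi$. Induction in (4.3) therefore yields, for $|v|=1$,

$$\|\psi_n\|_2\le Cz^{-n/2},\qquad S_1=-\frac{\pi(q)}z\mathcal K,\qquad\|S_n\|\le Cz^{-n/2}\quad(n\ge2).\tag{4.4}$$

For $\psi=\sum_{n\le M}\beta^n\psi_n$ it follows that

$$L\psi=S^{(M)}v+\xi,\qquad\|\xi\|_2\le Cz^{-(M+1)/2}.\tag{4.5}$$

Pair (4.5) with $Gv'$, where $v'$ is a unit vector in the range of $\Pi$. By (4.2), the left side is $(v',v)+O(z^{A-M/8})$. The last term is controlled by $\|Gv'\|_2\le Cz^A$. Thus, whenever $\mathbb Z^d$ is $a$-tame,

$$\|g(q)S^{(M)}(q)-1\|\le Cz^{A-M/8}\quad\text{for all }q.\tag{4.6}$$

Let $\lambda(\beta)$ be the least eigenvalue of $S^{(M)}(0)$. By (4.4), $\lambda=1-\beta+O(1/z)$. Near $\beta=1$ it is simple and has derivative $-1+O(1/z)$. So it has a unique zero $\beta_M$, and

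$$|\lambda(\beta)|\ge\tfrac12|\beta-\beta_M|,\qquad|\beta_M-\beta_{M'}|\le Cz^{-(M+1)/2}\quad(M'>M).\tag{4.7}$$

The number of rooted embeddings of a fixed connected graph in $\mathbb Z^d$ is a polynomial in $d$. Together with (4.4), this shows that $S^{(M)}(0)$ is a polynomial in $\beta$ and $1/z$. By the implicit function theorem, $\beta_M$ is a convergent power series in $1/z$.

Fix $N$, put $a=N+1$, and take $M>8A$. Suppose that $\bar\chi=z^{N+1}$ at some $\beta\le\beta_M-z^{-N}$. Then (4.6) and (4.7) give $\bar\chi\le\|g(0)\|\le4z^N$, a contradiction. Since $\bar\chi=1$ at $\beta=0$, continuity proves

$$\bar\chi<z^{N+1}\quad\text{for all }\beta\le\beta_M-z^{-N}.\tag{4.8}$$

## 5. Ordered case

We now prove long-range order at some $\beta\le\beta_M+2z^{-N}$. We first find a slab that strongly connects its two faces, and then stack copies of it.

Fix $N\ge2$ and put

$$\ell_0=z^{N+1},\qquad\delta=z^{-2N-1},\qquad a_0=3N+3,\qquad a=A(a_0)+2a_0+10 .$$

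Let $A=A(a)$, and take $M$ large compared with $A$ and $N$. The kernel $G$ is positive semidefinite, so $[\![(Lf)\,G(Lf)]\!]\ge0$. Hence (4.2) shows that in an $a$-tame slab, for real bounded covariant $f$,

$$[\![fLf]\!]\ge-Cz^{A-M/8}\|f\|_\infty^2.\tag{5.1}$$

**Choice of the slab.** At $\beta=\beta_M+z^{-N}$, take $q=0$ and let $v$ be the unit eigenvector for $\lambda(\beta)$. By (4.5) and (4.7), $(\psi,L\psi)\le-z^{-N}/3$. Restricting $\psi$ to the slab of thickness $\ell_0$ changes this average by $O(1/\ell_0)$. By (5.1), that slab is not $a$-tame.

Next we show that for $\ell\le\ell_0$,

$$\bar\chi(\beta+\delta)\le z^a\quad\Longrightarrow\quad\bar\chi(\beta)\le z^{a_0}.\tag{5.2}$$

Put $\beta'=\beta+\delta$. Since $\|B_n\|\le C/z$ for $n\ge2$, we have the operator inequality

$$L_\beta\ge(\beta/\beta')L_{\beta'}+\delta/3 .$$

Take $f=\min(\chi,z^A)$, with $\chi$ evaluated at $\beta$. Lemma 1 gives $[\![(\chi-f)^2]\!]\le z^{-2A}$. As $\chi=G1$, (4.2) yields $[\![fL_\beta f]\!]\le[\![f]\!]+C$. On the other hand, (5.1) at $\beta'$ yields $[\![fL_\beta f]\!]\ge\delta[\![f]\!]^2/3-1$. Thus $[\![\chi]\!]\le C/\delta$ and $\bar\chi\le C\ell_0/\delta$, which proves (5.2).

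Let $b(\ell)$ be the largest $\beta\le2$ at which the slab of thickness $\ell$ has $\bar\chi\le z^a$, and put $b(0)=2$. This sequence is nonincreasing, and $b(\ell_0)\le\beta_M+z^{-N}$. It crosses the interval $[\beta_M+z^{-N},\beta_M+2z^{-N}]$ in at most $\ell_0$ steps. So for some $\ell\le\ell_0$,

$$b(\ell)\le\beta_M+2z^{-N},\qquad b(\ell-1)\ge b(\ell)+\delta .$$

Fix this $\ell$ and $\beta=b(\ell)$. By (4.8), $\beta\ge1/2$. The slab has $\bar\chi=z^a$ by continuity. By (5.2), the slab of thickness $\ell-1$ is $a_0$-tame.

**Connection between the faces.** Let $\chi'$ and $\chi''$ be the susceptibilities after removing the top and the bottom face, respectively. For a top site $w$, with neighbour $w^-$ below it, put $\rho(w)=1+J_{ww^-}\chi'(w^-)$. Define $\rho'$ symmetrically on the bottom face. If $\ell=1$, put $\rho=\rho'=1$.

Apply (3.1) to each of the two thinner slabs, and sum over a column of sites using translation invariance. This gives

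$$z^a\le\ell z^{a_0}+\mathbb E\big[\rho(w)\chi''(w)\big]+\mathbb E\sum_{w'\in{\rm bottom}}\rho(w)G(w,w')\rho'(w').$$

The first two terms total at most $z^a/2$, by Lemma 1 with exponent $a_0$. By $2\rho\rho'\le\rho^2+\rho'^2$ and reflection symmetry, the third is at most $\mathbb E[\rho(w)^2\sum_{w'}G(w,w')]$.

The event $\rho>z^{a_0+1}$ has probability smaller than every power of $1/z$, by (3.7). Hölder's inequality and the fifth moments make its contribution at most 1. Therefore

$$\mathbb E\sum_{w'\in{\rm bottom}}G(w,w')\ge z^3+1.\tag{5.3}$$

For $x,y\in\mathbb Z^{d-1}$, let $\mathcal E(x,y)$ be the event that the bottom site over $x$ and the top site over $y$ are distinct and FK-connected inside the slab. From now on $\mathbb P$ and $\mathbb E$ include the FK randomness. By (5.3),

$$R:=\sum_y\mathbb P(\mathcal E(0,y))\ge z^3 .$$

**Stacking.** Stack copies of the slab, separated by single hyperplanes. Given the sorts, the free FK measure on $\mathbb Z^d$ dominates a product measure [12]. Its factors are the free FK measures of the slabs and independent bonds of probability $\tanh J_{xy}$ elsewhere.

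Let $p=\tanh(\beta K_*/z)$, where $K_*$ is the least positive entry of $K$. Attach an independent uniform variable to each bond not contained in a slab, and call the bond *good* if this variable is below $p$.

In a separating hyperplane, consider paths of $r$ steps in positive coordinate directions. Call such a path *open* if:

- its sites have sort $\Omega$;
- its $r$ bonds are good;
- the vertical bonds from its start to the slab below, and from its end to the slab above, are good.

This has probability $p_r=c_\Omega^{r+1}p^{r+2}$. By monotonicity of $K$, a good bond between sort $\Omega$ and any interacting sort is open in the dominated measure.

Starting at the origin, alternate slab connections and open paths $n$ times. Let $\mathcal W_n$ be the number of such routes, divided by $(R(d-1)^rp_r)^n$. The layers are independent, so $\mathbb E\mathcal W_n=1$. If $\mathcal W_n>0$, the origin is connected to the $n$-th slab. We bound the second moment, adapting the method used for oriented percolation in [17].

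Follow the transverse difference of two routes. Then $\mathbb E\mathcal W_n^2=\sum_x(\mathcal T_1\mathcal T_2)^n(0,x)$, where

$$\mathcal T_1(x,x')=R^{-2}\sum_y\mathbb P\big(\mathcal E(0,y)\cap\mathcal E(x,y+x')\big)\le1/R .$$

The entry $\mathcal T_2(x',x'')$ is the sum of $\mathbb P(\text{both open})/((d-1)^rp_r)^2$ over pairs of paths that start at $0,x'$ and end with difference $x''$.

Let $P_1,P_2$ be the same kernels for independent routes. They are stochastic convolution kernels. Define the *mass* of a kernel as the sum of all its entries. We claim

$$\mathcal T_i\le P_i+Q_i,\qquad Q_i\ge0,\qquad{\rm mass}(Q_1)\le z^A,\qquad{\rm mass}(Q_2)\le Cz^2.\tag{5.4}$$

For $Q_1$, condition on the FK cluster of $x$. This gives

$$\phi(x\leftrightarrow y,\ x'\leftrightarrow y')\le G(x,y)G(x',y')+\phi(\text{all four connected}).$$

The bound on the mass of $Q_1$ now follows from (3.5) and (3.7).

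For $Q_2$, take the contribution of intersecting paths, since disjoint paths are independent. Choosing the positions of a common site in the two paths fixes their relative translation. There are at most $(r+1)^2$ choices. Each shared horizontal bond gains $1/p\le Cz$, but prescribes one of $d-1$ directions. Shared sites gain a bounded factor, and the vertical bonds gain at most $p^{-2}$. This proves (5.4).

Put $P=P_1P_2$ and $\mathcal V=\mathcal T_1Q_2$. Then

$$\mathcal T_1\mathcal T_2\le P+Q_1P_2+\mathcal V .$$

The row sums of $\mathcal V$ are at most $Cz^2/R\le1/2$, and its mass is at most $Cz^2(1+z^A)$. Hence

$$Y=Q_1+\sum_{j\ge1}\mathcal V^j(P_1+Q_1)$$

has mass $m_Y\le z^{2A+3}$.

Let $\vartheta=\sum_{m\ge1}\max P_2^m$. The largest endpoint probability of an oriented walk with $mr$ steps is at most $r!/(d-1)^r$. It is also at most $Cm^{-3/2}$. To see this, divide the directions into four nearly equal classes and use the multinomial bound. Consequently $\vartheta\le Cz^{-r/3}$. Choose $r>6A+9$, so that $\vartheta m_Y<1$.

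Every word in $P$, $Q_1P_2$ and $\mathcal V$ is a term of

$$P^{n_0}(YP_2)P^{n_1}\cdots(YP_2)P^{n_k}\mathcal V^j .$$

The sum over $n_0$ costs at most $1+\vartheta$. Each gap between consecutive factors $Y$ costs at most $\vartheta$. At fixed word length, the last two factors cost at most $\sum_j2^{-j}=2$. Thus

$$\sup_n\mathbb E\mathcal W_n^2\le2+\frac{2(1+\vartheta)m_Y}{1-\vartheta m_Y}<\infty .$$

The Schwarz inequality bounds $\mathbb P(\mathcal W_n>0)$ away from zero. The FK measure therefore percolates with positive probability, and the spontaneous magnetization is positive. With (4.8) we have proved that, for every $N$ and all sufficiently large $M$,

$$\beta_M-z^{-N}\le\beta_\chi\le\beta_c\le\beta_M+2z^{-N}.\tag{5.5}$$

To finish, take the integers $M,N$ of the Theorem. Apply (5.5) with $N'>\max(M,N)$ and a sufficiently large order $M'$. Part (a) follows from (4.7).

For $\beta\le\beta_c-z^{-N}$, the lattice is $(N'+1)$-tame by (4.8). So (4.6) gives $\|g^{-1}-S^{(M')}\|\le z^{-M-1}$ when $M'$ is large. Dropping the terms of order above $M$ with (4.4) proves part (b).

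## 6. Discussion

The Theorem turns a finite graph count into a rigorous statement about the transition. We first use it to prove part (c).

Formula (2.3) is the inverse of the generating function of non-backtracking walks, with weight $T^n$ for $n$ steps. Put $\sigma=z-1$ and $Q=z(z-2)$.

Through fourth order, $g$ is the corresponding sum over self-avoiding walks. The only difference from TCA comes from the $Q$ closed squares through the origin.

At fifth order, the non-backtracking walks containing a square have total weight $Q(2\sigma-1)\pi(q)T^5/z$. The partition function also subtracts one term for each bond lying in a square, of total size $O(z^{-3})$. Inverting the series gives

$$S^{(5)}(q)=g_{\rm TCA}(q)^{-1}+QT^4-3Q\frac{\pi(q)}zT^5+O(z^{-3}).$$

Parts (a) and (b) with $M=5$ now give (c). Thus TCA overestimates the Curie temperature of every alloy considered here, by a relative amount $z^{-2}+O(z^{-3})$.

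For a diluted magnet with concentration $c$ and coupling $K_0$, the next term also follows. Put $u=c\tanh(\beta K_0/z)$. The numbers of non-backtracking walks with 4, 5 and 6 steps that are not self-avoiding are

$$Q,\qquad Q(2\sigma-1),\qquad Q(3\sigma^2-2\sigma+4z-13).$$

Here $Q(4z-13)$ counts closed hexagons.

Paths of one or two bonds that share a bond with a square give the further contribution

$$-Qc^{-2}u^5-Q\big[c^{-3}+2(z-2)c^{-2}\big]u^6 .$$

Through sixth order, the magnetic entry of $g(0)^{-1}$ is therefore

$$\frac{1-\sigma u}{1+u}+Q\Big[u^4+(c^{-2}-3)u^5+(4z-8+c^{-3}-4c^{-2})u^6\Big].$$

Part (a), with $M=6$ and the integrality of the powers, yields

$$\sigma c\tanh\frac{\beta_cK_0}z=1+\frac1{\sigma^2}+\frac{2+c^{-2}}{\sigma^3}+O(\sigma^{-4}).\tag{6.1}$$

TCA gives only the first term. The term $c^{-2}\sigma^{-3}$ is the first that distinguishes the magnet from self-avoiding walks. At $c=1$, (6.1) reproduces the Fisher–Gaunt coefficients [3,4].

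For the diluted magnet, part (b) holds in the whole Griffiths phase except a window of width $z^{-N}$. The dimension required depends on $K$, the concentrations and the order, and we have not made it explicit. We do not treat CFs inside that window or in the ordered phase, the annealed model, or non-monotone $K$.

## Appendix

Here we prove Lemma 2. We use the expansion of Plefka and of Georges and Yedidia [18]. The separation of large eigenvalues is in the spirit of [19], and the comparison argument is in the spirit of [20].

Let $\Lambda$ have $n_\Lambda$ sites, and put $\varepsilon=z^{-(M+1)/2}$. Let $Z_t(h)$ be the partition function with couplings $tJ$ and site-dependent fields $h$. Its Legendre transform has the Taylor series

$$\inf_h\big[\ln Z_t(h)-h\cdot m\big]=\sum_xs(m_x)+\frac t2\,m\cdot Jm+\sum_{n\ge2}t^n\Gamma_n(m),\tag{A1}$$

where $s$ is the one-spin entropy.

Put $V={\rm diag}(1-m_x^2)$ and $E=tJ+\sum t^n\nabla^2\Gamma_n$. The spin covariance is $\Sigma=\sum_kV(EV)^k$. We have the exact identities

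$$\sum_{n\ge2}nt^{n-1}\Gamma_n=\tfrac12{\rm tr}(J\Sigma),\qquad{\rm tr}\,\Sigma={\rm tr}\,V.\tag{A2}$$

A *diagram of order $n$* is a sum over maps of a connected bridgeless multigraph with $n$ edges into $\Lambda$. It has a factor $J$ on each edge and a polynomial in $m_x$ at each vertex. Joining bonds and twice-differentiated diagrams into a ring gives a bridgeless graph. By induction in (A2), $\Gamma_n$ is therefore a fixed finite combination of diagrams of order $n$.

Every edge lies on a cycle, so each lattice direction used by a diagram is used at least twice. With one vertex fixed there are at most $Cz^{n/2}$ contributing maps. Hence, uniformly in $m$, a diagram is $O(n_\Lambda z^{-n/2})$, and its Hessian has absolute row sums $O(z^{-n/2})$. Setting $\beta^nB_n=\nabla^2\Gamma_n(0)$ gives all the assertions of Lemma 2 except (4.1).

Let $\Gamma(t,m)$ be (A1) truncated at order $M$, and truncate $E$ likewise. We next show that, for all real $h$,

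$$\Big|\ln Z_1(h)-\max_m\big[h\cdot m+\Gamma(1,m)\big]\Big|\le C\varepsilon n_\Lambda.\tag{A3}$$

Let $J_+$ be the spectral part of $J$ above $1/4$, and put $J'=J-J_+$. The rank $\nu$ of $J_+$ satisfies

$$\nu\le4^{2M+2}\,{\rm tr}\,J^{2M+2}\le C\varepsilon^2n_\Lambda .$$

For $0\le t\le1$ define

$$\Phi(t,h)=\max_m\big[h\cdot m+\Gamma(t,m)-\tfrac t2\,m\cdot J_+m\big].$$

The function being maximized has Hessian at most $-1/2$. So $\Phi$ is smooth, $\nabla\Phi$ is the maximizer $m$, and

$$\Sigma':=\nabla^2\Phi=(V^{-1}-E+tJ_+)^{-1},\qquad0\le\Sigma'\le2 .$$

Iterate the resolvent identity and discard the terms containing $J_+$. Up to a matrix of trace norm $O(\nu)$,

$$\Sigma'=\sum_{k\le2M+1}V(EV)^k+(VE)^{M+1}\Sigma'(EV)^{M+1}.$$

The last term is positive. Its trace is at most $2\,{\rm tr}[(VE)^{M+1}(EV)^{M+1}]=O(\varepsilon^2n_\Lambda)$, by the diagram bound.

In the traces of the first term against $J$ and against 1, the diagrams of order at most $M$ obey (A2). The others total $O(\varepsilon n_\Lambda)$. Hence, up to an error $O(\varepsilon n_\Lambda)$, the function $\Phi$ solves

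$$\partial_tF=\tfrac12\Big[\nabla F\cdot(J'+\kappa)\nabla F+{\rm tr}\big((J'+\kappa)\nabla^2F\big)-\kappa n_\Lambda\Big].$$

The exact log-partition function $F$ with couplings $tJ'$ solves this equation and equals $\Phi$ at $t=0$. Since $J'+\kappa\ge0$, the bounded difference $F-\Phi$ obeys a linear parabolic equation with bounded drift. The maximum principle gives $|F-\Phi|\le C\varepsilon n_\Lambda$.

To restore $J_+$, use

$$\tfrac12\sigma\cdot J_+\sigma=\max_y\big(\sigma\cdot J_+y-\tfrac12y\cdot J_+y\big).$$

The maximum is attained in the ball of radius $\sqrt{n_\Lambda}$ in the range of $J_+$. This ball has a net of mesh $\sqrt{\varepsilon n_\Lambda}$ with at most $(3/\sqrt\varepsilon)^\nu$ points. Replacing the maximum by a sum over the net shows that

$$\ln Z_1(h)=\max_y\big[F(1,h+J_+y)-\tfrac12y\cdot J_+y\big]+O(\varepsilon n_\Lambda).$$

Replace $F$ by $\Phi$ and maximize first over $y$. This proves (A3).

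It suffices to prove (4.1) for $1\le f\le3$, by linearity. Put $h=\eta f$ with $\eta=\varepsilon^{1/4}$. Let $m$ be the true magnetization and $m^*$ a maximizer in (A3). For $w={\rm sign}(m^*-m)$, (A3) gives

$$\ln Z_1(h+\sqrt\varepsilon\,w)-\ln Z_1(h)\ge\sqrt\varepsilon\,w\cdot m^*-C\varepsilon n_\Lambda .$$

All fields on this segment are nonnegative. By the GHS inequality, the left side is at most $\sqrt\varepsilon\,w\cdot m+\frac\varepsilon2\sum_x\chi(x)$. Thus

$$\|m^*-m\|_1\le C\sqrt\varepsilon\sum_x\chi(x).\tag{A4}$$

The maximizer satisfies

$$m^*=\tanh\Big(h+Jm^*+\sum_{n=2}^M\nabla\Gamma_n(m^*)\Big).$$

The right side is $C$-Lipschitz in $\ell^1$, so $m$ satisfies the same equation up to the error (A4). Each $\Gamma_n$ is even, and GHS gives $0\le m\le Gh\le3\eta\chi$. Linearizing the equation at zero therefore yields

$$\|Lm-h\|_1\le C(\sqrt\varepsilon+\eta^2)\sum_x\chi(x)^2 .$$

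Finally, a nonnegative field reweights the FK measure by the increasing function $\prod_C\cosh h(C)$, where $h(C)$ is the total field on the cluster $C$. By the FKG inequality,

$$m_x\ge\phi[\tanh h(C_x)]\ge(Gh)_x-9\eta^2\phi|C_x|^2 .$$

Hence $\|Gh-m\|_1\le9\eta^2\sum_x\chi(x)^3$, by (3.5). Substitute $Gh$ for $m$ and divide by $\eta$. This gives (4.1). ∎
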